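\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{A Short Proof of the Convergence of Scalar Curvature along the Long Time K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
L. Zhang and Z. Zhang proved that, on a compact K\"ahler manifold of dimension $n$ with semi-ample canonical bundle and Kodaira dimension $\kappa$, the scalar curvature of the normalized K\"ahler-Ricci flow tends uniformly to $-\kappa$, with explicit rates when $\kappa=n$. We give a short proof of this theorem, rates included, by integrating by parts against the conjugate heat kernel. It uses no partial $C^0$-estimate and no structure theory of limit spaces. When $\kappa=n$ the method also shows that the convergence is exponentially fast.
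\end{abstract}

\tableofcontents

\section{Introduction}

In the analytic minimal model program of Song-Tian \cite{ST07,ST12}, the K\"ahler-Ricci flow deforms a minimal model to its canonical model. Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of complex dimension $n$, with $K_X$ semi-ample and of Kodaira dimension $\kappa$. The normalized flow
\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\Ric(\omega)-\omega,\qquad\omega(0)=\omega_0,
\end{equation}
exists for all $t\geq0$ \cite{TZ06}. For $m$ large and divisible, $|mK_X|$ defines a map $\pi:X\to X_{can}\subset\mathbb P^N$ with connected fibres onto a normal variety of dimension $\kappa$. We write $X_{can}^o$ for the set of smooth points of $X_{can}$ that are regular values of $\pi$, and $X^o=\pi^{-1}(X_{can}^o)$.

The scalar curvature $R(t)$ is uniformly bounded, by Zhou Zhang \cite{Zh09} for $\kappa=n$ and by Song-Tian \cite{ST16} in general. For $0<\kappa<n$, Tosatti-Weinkove-Yang \cite{TWY18} proved that the metrics converge locally uniformly on $X^o$, and Jian \cite{Ji20} deduced that $R(t)\to-\kappa$ there. Jian also conjectured that the convergence is uniform across the singular fibres. For semi-ample $K_X$ this was settled by Lei Zhang and Zhenlei Zhang.

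\begin{theorem}[{\cite[Theorem 1.1]{ZZ26}}]\label{main}
For every $\kappa\in\{0,1,\dots,n\}$, the solution of \eqref{flow} satisfies
$$\lim_{t\to\infty}\|R(t)+\kappa\|_{L^\infty}=0.$$
If $\kappa=n$, there is $C=C(X,\omega_0)$ such that for all $t\geq0$,
\begin{equation}\label{rate}
-Ce^{-t}\leq R(t)+n\leq\frac{C}{1+t},\qquad\fint_X|R(t)+n|\,\omega(t)^n\leq Ce^{-t}.
\end{equation}
\end{theorem}

The proof in \cite{ZZ26} cancels the term $|\Ric|^2$ in the evolution of $R$ by means of a local Ricci potential with small gradient. That potential is built from peak sections on $X_{can}$. It therefore depends on Sz\'ekelyhidi's theorem that $X_{can}$ is a noncollapsed RCD space \cite{Sz25}, and on the partial $C^0$-estimate, effective finite generation and H\"older estimate of Lee-Tosatti-Zhang \cite{LTZ26}. The proof also needs an ultracontractivity estimate, obtained from the diameter bound \cite{JS22} and Bamler's theory \cite{Ba20}.

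The purpose of this paper is to prove Theorem \ref{main} without any of these tools. Besides Yau's theorem, Cao's theorem for $\kappa=0$, and Perelman's formula for the derivative of the $\cF$-functional, we use only the three older results recalled in Section \ref{basic}.

The idea is that a small \emph{primitive} of the Ricci form is as good as a potential with small gradient, and is much easier to find. Let $u$ be the Ricci potential, and let $\nu$ be the conjugate heat kernel measure based at $(x,T)$, taken at time $T-\tau$. Let $D(\tau)$ be the squared $L^2(\nu)$-distance from $Jdu$ to the exact one-forms. The Bochner formula gives
$$\Big|R(x,T)-\int_XR\,d\nu\Big|\leq C\big(D(\tau)+\sqrt\tau\big).$$
One integration by parts bounds $\int D(\tau)\,d\tau/\tau$ by the drop of an entropy. This drop is bounded while $\int d\tau/\tau$ diverges, so $D$ is small at some scale. At that scale $R(x,T)$ is close to an average of $R$, and the average is close to $-\kappa$.

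Controlling $R$ by such a distance is an idea from the work of Jian-Song on finite time singularities \cite[Proposition 5.1]{JS26}, and Lemma \ref{oneform} is a version of their estimate. See also Li-Zhang \cite{LZ26} for weighted one-form estimates on shrinkers. Jian-Song estimate the distance by a vanishing argument on singular blow-up limits. Here that step is replaced by the direct inequality of Proposition \ref{key}. The entropy in it is normalized by the dimension of $X_{can}$ rather than that of $X$, which makes it useful under collapsing.

Section \ref{entropy} contains these estimates. Sections \ref{collapsing} and \ref{noncollapsing} treat $\kappa<n$ and $\kappa=n$, and are independent of each other. A short additional argument at the end improves \eqref{rate}.

\begin{theorem}\label{exp}
If $\kappa=n$, then $\|R(t)+n\|_{L^\infty}\leq Ce^{-ct}$ for some $C,c>0$ depending only on $(X,\omega_0)$.
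\end{theorem}

\section{Basic facts and known estimates}\label{basic}

We assume $\kappa>0$, except at the end of Section \ref{collapsing}. Constants $C$ depend only on $(X,\omega_0)$, and further dependence is shown by subscripts. We use the Riemannian metric $g=2\omega(\cdot,J\cdot)$ for all norms and covariant derivatives. Its Laplacian is $\Delta=\tr_\omega\ddb$ and its scalar curvature is $R=\tr_\omega\Ric(\omega)$. With $\Box=\partial_t-\Delta$,
\begin{equation}\label{evolR}
\partial_tg=-2\Ric-g,\qquad\Box R=2|\Ric|^2+R.
\end{equation}

Let $\chi=\frac1m\pi^*\omega_{FS}\geq0$, and let $\Omega$ be a smooth volume form with $\ddb\log\Omega=\chi$. Put $\omega_t=e^{-t}\omega_0+(1-e^{-t})\chi$, and define the measure $\mu_t$ and the Ricci potential $u$ by
$$\mu_t=e^{(n-\kappa)t}\omega(t)^n=e^u\Omega.$$
Then $\omega(t)=\omega_t+\ddb\varphi$, where $\partial_t\varphi+\varphi=u$ and $\varphi(0)=0$, and
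\begin{equation}\label{potential}
\Ric(\omega)=-\ddb u-\chi,\qquad\partial_tu=-R-\kappa,\qquad\Box u=\tr_\omega\chi-\kappa.
\end{equation}

\begin{lemma}[\cite{ST16,Zh09}]\label{ST}
On $X\times[0,\infty)$ we have $|\varphi|+|u|+|\nabla u|+\tr_\omega\chi+|R|\leq C$.
\end{lemma}

In particular $|\Box u|\leq C$ and $C^{-1}\Omega\leq\mu_t\leq C\Omega$. We use these bounds freely. The next result is the uniform version of Ko\l odziej's estimate.

\begin{lemma}[\cite{DP10,EGZ08}]\label{Linfty}
Let $t\geq1$, and let $\omega_t+\ddb\psi$ be a K\"ahler form with volume form $e^{-(n-\kappa)t}G\,\Omega$. If $\|G\|_{L^2(\Omega)}\leq A$, then $\sup\psi-\inf\psi\leq C_A$.
\end{lemma}

The last result concerns only the regular part $X^o$, and is used only in Section \ref{collapsing}.

\begin{lemma}[{\cite{TWY18}, \cite[Theorems 1.1 and 2.3]{Ji20}}]\label{regular}
Let $0<\kappa<n$. There are a K\"ahler form $\omega_{can}$ on $X_{can}^o$ and a smooth closed real $(1,1)$-form $\omega_{SRF}$ on $X^o$, positive on the fibres of $\pi$, such that
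$$\big|\omega(t)-\pi^*\omega_{can}-e^{-t}\omega_{SRF}\big|_{\omega(t)}\longrightarrow0\qquad\text{as }t\to\infty,$$
uniformly on compact subsets of $X^o$. Moreover $R(t)\to-\kappa$ pointwise on $X^o$.
\end{lemma}

\section{Entropy and scalar curvature along the K\"ahler-Ricci flow}\label{entropy}

\subsection{Estimates on the conjugate heat kernel}

Fix $x\in X$ and $T\geq2$. Write $t=T-\tau$ with $0<\tau\leq1$, and denote $d/d\tau$ by a prime. Let $\nu=\nu_{x,T;t}$ be the conjugate heat kernel measure. It is a probability measure with smooth positive density, it tends to $\delta_x$ as $\tau\to0$, and for every smooth function $\phi$ on space-time,
\begin{equation}\label{dual}
\Big(\int_X\phi\,d\nu\Big)'=-\int_X\Box\phi\,d\nu.
\end{equation}
The symbol $\|\cdot\|$ without subscript denotes the $L^2(\nu)$-norm at time $t$. Write $\nu=e^{-f}\mu_t$. Since $\mu_t$ is a constant multiple of the Riemannian measure, the weighted divergence $\dv_fZ=\dv Z-\langle\nabla f,Z\rangle$ has $\nu$-integral zero. Put
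$$S=\Ric+\nabla^2f,\qquad\cF=\int_X\tr S\,d\nu=\int_X(R+|\nabla f|^2)\,d\nu,\qquad\cN=\int_Xf\,d\nu-\kappa\log\tau.$$
We write $\cN_{x,T}(\tau)$ when the base point matters. We have
\begin{equation}\label{derivatives}
\cN'=\cF+\kappa-\frac\kappa\tau,\qquad\cF'=-2\|S\|^2-\cF.
\end{equation}
The first identity follows from \eqref{dual} and the conjugate heat equation, which reads $\partial_tf=-\Delta f+|\nabla f|^2-R-\kappa$. The second is Perelman's formula \cite[Section 1]{Pe02} for the Ricci flow $e^tg(t)$, whose time variable is $e^t-1$.

\begin{lemma}\label{kernel}
We have $-C\leq\cF\leq n/\tau$ and $\|\nabla f\|^2\leq C/\tau$. For every bounded measurable $\phi\geq0$,
\begin{equation}\label{spread}
\int_X\phi\,d\nu\leq\frac C\tau\|\phi\|_{L^{2n}(\Omega)}.
\end{equation}
Moreover $\cN(1)\geq-C$.
\end{lemma}

\begin{proof}
Since $\|S\|^2\geq\cF^2/2n$, \eqref{derivatives} gives $(1/\cF)'\geq1/n$ wherever $\cF>0$. Hence $\cF\leq n/\tau$. The other two bounds in the first sentence follow from $|R|\leq C$.

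For \eqref{spread} we use an auxiliary Monge-Amp\`ere equation, as in \cite{GPSS23,GT24}. By approximation and scaling, assume that $\phi$ is smooth and $\|\phi\|_{L^{2n}(\Omega)}=1$. By Yau's theorem \cite{Ya78} there is a K\"ahler form $\omega(t)+\ddb\psi$ with
$$(\omega(t)+\ddb\psi)^n=c\,(1+\phi)^n\omega(t)^n,\qquad\sup\psi=0.$$
Integration gives $C^{-1}\leq c\leq1$. Lemma \ref{Linfty}, applied to $\varphi+\psi$, gives $|\psi|\leq C$. The arithmetic-geometric mean inequality then gives $\phi\leq Ce^\psi(n+\Delta\psi)$. Finally,
$$\int_Xe^\psi\Delta\psi\,d\nu=\int_Xe^\psi\big(\langle\nabla\psi,\nabla f\rangle-|\nabla\psi|^2\big)d\nu\leq\frac14\|\nabla f\|^2\leq\frac C\tau,$$
which proves \eqref{spread}.

At $\tau=1$, duality turns \eqref{spread} into $\int e^{-qf}d\mu_t\leq C$, where $q=\frac{2n}{2n-1}$. By Jensen's inequality, $-(q-1)\cN(1)\leq\log\int e^{-(q-1)f}d\nu\leq C$.
\end{proof}

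Jensen's inequality also bounds $\cN$ from above. Suppose that $\rho\in C^\infty(X)$ satisfies $\rho(x)=0$ and $\Delta\rho\leq A$ on $X\times[T-\tau,T]$. Then $\int\rho\,d\nu\leq A\tau$ by \eqref{dual}, while $\int(f-\rho/\tau)\,d\nu\leq\log\int e^{-\rho/\tau}d\mu_t$. Thus
\begin{equation}\label{jensen}
\cN(\tau)\leq A+\log\Big(\tau^{-\kappa}\int_Xe^{-\rho/\tau}d\mu_t\Big).
\end{equation}
We shall apply this to a \emph{truncated squared distance} $\rho=r^2\zeta(d(y,\cdot)^2/r^2)$ from a point $y$ of a K\"ahler manifold of complex dimension $\kappa$. Here $\zeta$ is a fixed smooth nondecreasing function, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. If $r$ is small enough, locally uniformly in $y$, then $\rho$ is smooth and
\begin{equation}\label{rho}
|\nabla^2\rho|\leq C(n),\qquad\int_{B(y,r)}e^{-\rho/\tau}dvol\leq C(n)\tau^\kappa,\qquad\rho\geq r^2\ \text{ outside }B(y,r).
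\end{equation}

\subsection{Bounding scalar curvature by a one-form}

Let $\eta=Jdu$, with the sign chosen so that $d\eta=2\ddb u$. Then $|\eta|\leq C$ and $|\nabla\eta|=|\nabla^2u|$. At each time $t<T$, solve the elliptic equation $\dv_f(dh)=\dv_f\eta$ with $\int h\,d\nu=0$. The solution is unique, and smooth in space and time. Put
$$\xi=\eta-dh,\qquad D(\tau)=\|\xi\|^2.$$
Since $\dv_f\xi=0$, the form $\xi$ is $L^2(\nu)$-orthogonal to all exact forms. In particular $D=\int\langle\xi,\eta\rangle\,d\nu\leq C$.

\begin{lemma}\label{oneform}
For $\beta=\xi$ and for $\beta=\eta$,
\begin{equation}\label{energy}
\|\nabla\beta\|^2\leq\big(\|\beta\|^2\big)'+C\tau^{-1/2},\qquad\text{hence}\qquad\int_0^1\|\nabla\beta\|^2d\tau\leq C.
\end{equation}
Moreover, for $0<\tau\leq1$,
\begin{equation}\label{scalar}
|R(x,T)+\kappa|\leq C\Big(D(\tau)+\sqrt\tau+\tau^{-1}\|R(T-\tau)+\kappa\|_{L^{2n}(\Omega)}\Big).
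\end{equation}
\end{lemma}

\begin{proof}
For any function $\phi$ we have $(\partial_t-\Delta)d\phi=d\Box\phi-\Ric(d\phi)$, with the rough Laplacian on the left. The tensor $J$ is parallel, independent of time, and commutes with $\Ric$. The Ricci term therefore cancels against the variation of the metric, and
$$\Box|\beta|^2=|\beta|^2-2|\nabla\beta|^2+2\langle Jd\Box u,\beta\rangle-2\langle d\Box h,\beta\rangle.$$
The last term is absent for $\beta=\eta$, and has integral zero for $\beta=\xi$. Also
$$\Big|\int_X\langle Jd\Box u,\beta\rangle\,d\nu\Big|=\Big|\int_X\Box u\,\dv_f(J\beta)\,d\nu\Big|\leq C\big(\|\nabla\beta\|+\|\beta\|\,\|\nabla f\|\big)\leq\frac12\|\nabla\beta\|^2+C\tau^{-1/2}.$$
Now \eqref{energy} follows from \eqref{dual} and $\|\beta\|\leq C$.

By \eqref{potential}, $\Ric(\omega)=-\frac12d\xi-\chi$. So \eqref{evolR} gives $|\Box R|\leq C(1+|\nabla\xi|^2)$. By \eqref{dual} and \eqref{energy},
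$$\Big|R(x,T)-\int_XR\,d\nu\Big|\leq C\int_0^\tau\big(1+\|\nabla\xi\|^2\big)\leq C\big(D(\tau)+\sqrt\tau\big).$$
Applying \eqref{spread} to $|R+\kappa|$ gives \eqref{scalar}.
\end{proof}

\begin{corollary}\label{criterion}
If $0<\delta<1$ and $\int_\delta^1D(\tau)\frac{d\tau}\tau\leq A$, then
$$|R(x,T)+\kappa|\leq\frac{C(A+1)}{|\log\delta|}+\frac C\delta\sup_{t\geq T-1}\|R(t)+\kappa\|_{L^{2n}(\Omega)}.$$
\end{corollary}

\begin{proof}
Some $\tau\in[\delta,\sqrt\delta]$ has $D(\tau)\leq2A/|\log\delta|$. Use this $\tau$ in \eqref{scalar}, and note that $\delta^{1/4}\leq C/|\log\delta|$.
\end{proof}

\subsection{Bounding the one-form by entropy}

On $X^o$, which has full measure, let a superscript $v$ denote orthogonal projection to the $J$-invariant bundle $\ker d\pi$. Thus $g^v$, $\nabla^v$ and $\tr^v$ are the vertical metric, gradient and trace. Put
$$E=S-\frac{g-g^v}{2\tau},\qquad\cV(\tau)=\Big|\int_X\tr^vS\,d\nu\Big|+\frac1\tau\|\nabla^vu\|^2.$$
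If $\kappa=n$, then $g^v=0$ and $\cV=0$. The following inequality is the main step of the proof.

\begin{proposition}\label{key}
For $0<a<b\leq1$,
\begin{equation}\label{keyineq}
\frac1C\int_a^b\Big(\frac D\tau+\tau\|E\|^2\Big)d\tau\leq\cN(a)-\cN(b)+C+C\int_a^b\cV\,d\tau.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Estimate of $E$.} Since $g-g^v$ is an orthogonal projection of rank $2\kappa$,
$$2\tau\|E\|^2=2\tau\|S\|^2-2\cF+2\int_X\tr^vS\,d\nu+\frac\kappa\tau.$$
Together with \eqref{derivatives}, this gives
$$(\cN+\tau\cF)'=-2\tau\|E\|^2+2\int_X\tr^vS\,d\nu+\kappa-\tau\cF.$$
As $|\tau\cF|\leq C$, we obtain
\begin{equation}\label{Ebound}
2\int_a^b\tau\|E\|^2d\tau\leq\cN(a)-\cN(b)+C+2\int_a^b\cV\,d\tau.
\end{equation}

\textbf{Step 2: Estimate of $D$.} Differentiate $\dv_f\xi=0$ and commute derivatives. In a real orthonormal frame this gives $S_{ij}\xi_j=e^f\nabla_j(e^{-f}\nabla_i\xi_j)$. Hence, for every smooth one-form $\beta$,
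\begin{equation}\label{bochner}
\int_XS(\xi,\beta)\,d\nu=-\int_X\nabla_i\xi_j\,\nabla_j\beta_i\,d\nu\leq\|\nabla\xi\|\,\|\nabla\beta\|.
\end{equation}
Take $\beta=\eta$, and use $g=2\tau S-2\tau E+g^v$. Since $|\eta|\leq C$ and $|\eta^v|=|\nabla^vu|$,
$$D=\int_X\langle\xi,\eta\rangle\,d\nu\leq2\tau\|\nabla\xi\|\,\|\nabla\eta\|+\big(C\tau\|E\|+\|\nabla^vu\|\big)\sqrt D.$$
Absorbing $\sqrt D$, we get
$$\frac{D}{C\tau}\leq\|\nabla\xi\|\,\|\nabla\eta\|+\tau\|E\|^2+\cV.$$
The first term on the right has bounded integral by \eqref{energy}. Integrating and adding \eqref{Ebound} proves \eqref{keyineq}.
\end{proof}

\section{The collapsing case: proof of Theorem \ref{main} for $\kappa<n$}\label{collapsing}

Assume $0<\kappa<n$. We must bound the right side of \eqref{keyineq} as $T\to\infty$. Throughout, $U=\pi^{-1}(K)$ with $K\subset X_{can}^o$ compact. The volume $\Omega(X\setminus U)$ can be made arbitrarily small, and \eqref{spread} gives
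\begin{equation}\label{tail}
\nu(X\setminus U)\leq C\tau^{-1}\,\Omega(X\setminus U)^{1/2n}.
\end{equation}
On $U$ we have $\omega_{SRF}\geq-C_U\pi^*\omega_{can}$, and the fibres $X_y$, $y\in K$, form a compact family of connected manifolds. So Lemma \ref{regular} has the following consequences on $U$, for $t$ large depending on $U$.
\begin{enumerate}
\item[(a)] $\pi^*\omega_{can}\leq2\omega(t)$.
\item[(b)] The metrics $e^t\omega(t)|_{X_y}$ and $\omega_{SRF}|_{X_y}$ are uniformly equivalent. Hence the first nonzero eigenvalue of $(X_y,g(t))$ is at least $e^t/C_U$.
\item[(c)] $\mu_t=(1+o(1))\hat\mu_t$ uniformly, where $\hat\mu_t=\binom n\kappa\pi^*\omega_{can}^\kappa\wedge(e^t\omega(t))^{n-\kappa}$.
\end{enumerate}
Integration against $\hat\mu_t$ is, up to a constant, integration over the fibres against their Riemannian measure, followed by integration against $\omega_{can}^\kappa$. Since $e^t\omega(t)$ is cohomologous to $\omega_0$ on each fibre, $\pi_*\hat\mu_t$ is a fixed constant multiple of $\omega_{can}^\kappa$.

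\subsection{Estimate along the fibres}

\begin{lemma}\label{vertical}
For each fixed $a\in(0,1)$, $\int_a^1\cV\,d\tau\to0$ as $T\to\infty$, uniformly in $x\in X$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Second derivatives.} Put $Q=1+\|S\|^2+\|\nabla^2u\|^2$. By \eqref{derivatives}, Lemma \ref{kernel} and \eqref{energy}, we have $\int_a^1Q\,d\tau\leq C/a$. By \eqref{potential}, $\|\nabla^2f\|^2\leq CQ$. Moreover
$$\int_X|\nabla f|^4d\nu=\int_X\dv\big(|\nabla f|^2\nabla f\big)\,d\nu\leq C\|\nabla^2f\|\Big(\int_X|\nabla f|^4d\nu\Big)^{1/2},$$
so $\int|\nabla f|^4d\nu\leq CQ$. It follows that both $\phi=e^{-f/2}$ and $\phi=ue^{-f/2}$ satisfy $\int_X|\nabla^2\phi|^2d\mu_t\leq CQ$.

\textbf{Step 2: The spectral gap.} The fibres are complex submanifolds, hence minimal, so their Laplacian is $\Delta^v=\tr^v\nabla^2$. By (b),
$$\int_{X_y}|\nabla^v\phi|^2\leq C_Ue^{-t}\int_{X_y}(\Delta^v\phi)^2.$$
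Apply this to the two functions of Step 1, integrate over $K$ and use (c). As $u$ is bounded, the result is
\begin{equation}\label{gap}
\int_U\big(|\nabla^vf|^2+|\nabla^vu|^2\big)d\nu\leq C_Ue^{-t}Q.
\end{equation}

\textbf{Step 3: The vertical trace.} Since $\chi$ vanishes on the fibres, \eqref{potential} gives $\tr^vS=\Delta^v(f-u)$. Integrating by parts on each fibre and using \eqref{gap},
$$\Big|\int_U\tr^vS\,e^{-f}d\hat\mu_t\Big|=\Big|\int_U\langle\nabla^v(f-u),\nabla^vf\rangle\,e^{-f}d\hat\mu_t\Big|\leq C_Ue^{-t}Q.$$
By (c), replacing $\hat\mu_t$ by $\mu_t$ changes the left side by at most $o(1)\|S\|$. The set $X\setminus U$ contributes at most $C\|S\|\nu(X\setminus U)^{1/2}+C\tau^{-1}\nu(X\setminus U)$ to $\cV$. By \eqref{tail}, uniformly for $x\in X$ and $\tau\in[a,1]$,
$$\cV\leq C_a\big(o(1)+\Omega(X\setminus U)^{1/4n}\big)Q.$$
Integrate in $\tau$, let $T\to\infty$, and then let $U$ exhaust $X^o$.
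\end{proof}

\subsection{Upper bound of entropy}

\begin{lemma}\label{upper}
There is a constant $C$ such that for every $\delta\in(0,\frac12)$,
$$\limsup_{T\to\infty}\ \sup_{x\in X}\ \cN_{x,T}(2\delta)\leq C.$$
\end{lemma}

\begin{proof}
\textbf{Step 1: Base points in $U$.} Let $x\in U$. Let $\rho$ be the pullback of the truncated squared distance from $\pi(x)$ in $(X_{can}^o,\omega_{can})$, extended by a constant to $X$. We choose $r=r(U)$ so that \eqref{rho} holds and the balls $B(y,2r)$, $y\in K$, lie in one compact subset of $X_{can}^o$. Apply (a) and (c) over that subset. For $T$ large they give
$$\Delta\rho\leq C,\qquad\int_Xe^{-\rho/\tau}d\mu_t\leq C\tau^\kappa+Ce^{-r^2/\tau},$$
with $C$ independent of $U$. Fix $a\in(0,\delta)$ with $e^{-r^2/a}\leq a^\kappa$. Then $\cN(a)\leq C$ by \eqref{jensen}. The left side of \eqref{keyineq} is nonnegative, so Lemma \ref{vertical} yields
\begin{equation}\label{onU}
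\cN_{x,T}(\delta)\leq C\qquad\text{for }x\in U\text{ and }T\geq T(U,\delta).
\end{equation}

\textbf{Step 2: Dependence on the base point.} We need an inequality of Bamler \cite[Section 5]{Ba20}, whose short proof we include. Let $s=T-2\delta$. For $s<t\leq T$, let $k(z,t;\cdot)$ be the density of $\nu_{z,t;s}$ with respect to $\mu_s$. It solves the heat equation in $(z,t)$. Hence the function
$$H(z,t)=-\int_Xk\log k\,d\mu_s=\cN_{z,t}(t-s)+\kappa\log(t-s)$$
satisfies $\Box H=\int|\nabla_zk|^2k^{-1}d\mu_s$.

If $\Box\phi=0$, the Bochner formula gives $\Box\big((t-s)|\nabla\phi|^2+\phi^2\big)\leq0$ for $0\leq t-s\leq1$. Therefore
$$(t-s)|\nabla\phi|^2(z,t)\leq\int_X\phi(\cdot,s)^2\,k(z,t;\cdot)\,d\mu_s.$$
Fix $(z,t)$ and a unit vector $w$ at $z$, and choose $\phi(\cdot,s)=\partial_w\log k(z,t;\cdot)$. Then $\partial_w\phi(z,t)$ and the right side both equal $I=\int(\partial_wk)^2k^{-1}d\mu_s$, so $I\leq1/(t-s)$. Summing over an orthonormal basis gives $\Box H\leq2n/(t-s)$. Now \eqref{dual} on $[T-\delta,T]$ shows that
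\begin{equation}\label{mean}
\cN_{x,T}(2\delta)\leq\int_X\cN_{z,T-\delta}(\delta)\,d\nu_{x,T;T-\delta}(z)+2n\log2.
\end{equation}

\textbf{Step 3: Arbitrary base points.} By \eqref{jensen} with $\rho=0$, the integrand in \eqref{mean} is at most $C+\kappa|\log\delta|$ everywhere. By \eqref{tail} we can choose $U$, independent of $x$ and $T$, with $\nu_{x,T;T-\delta}(X\setminus U)\leq1/|\log\delta|$. On $U$ the integrand is at most $C$ for large $T$, by \eqref{onU}. The lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main} for $\kappa<n$}: Let $0<\kappa<n$ and fix $\delta\in(0,1)$. Apply Proposition \ref{key} on $[\delta,1]$. By Lemmas \ref{kernel}, \ref{vertical} and \ref{upper},
$$\int_\delta^1D(\tau)\frac{d\tau}\tau\leq C\qquad\text{for all }x\in X\text{ and }T\geq T(\delta),$$
with $C$ independent of $\delta$. By Lemma \ref{regular} and bounded convergence, $\|R(t)+\kappa\|_{L^{2n}(\Omega)}\to0$. Corollary \ref{criterion} now gives
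$$\limsup_{T\to\infty}\|R(T)+\kappa\|_{L^\infty}\leq\frac C{|\log\delta|},$$
and we let $\delta\to0$.

The case $\kappa=0$ is classical. Then $c_1(X)=0$ in real cohomology. By Cao \cite{Ca85}, the unnormalized flow $\tilde\omega(s)=e^t\omega(t)$, $s=e^t-1$, converges smoothly to a Ricci flat metric, and the oscillation of its Ricci potential decays exponentially in $s$. By interpolation, its scalar curvature is $O(e^{-cs})$ for some $c>0$. Hence $|R(t)|\leq C(1+s)e^{-cs}\to0$. \qed

\section{The noncollapsing case: proof of Theorem \ref{main} for $\kappa=n$}\label{noncollapsing}

\subsection{Integral estimates and the rate $1/(1+t)$}

\noindent{\bf Proof of Theorem \ref{main} for $\kappa=n$}:

\textbf{Step 1: The lower bound and the integral bound.} This step is standard, and is the same as in \cite{ZZ26}. By \eqref{evolR},
$$\Box(R+n)=2\big|\Ric+\tfrac12g\big|^2-(R+n),$$
so the maximum principle gives $R+n\geq-Ce^{-t}$. The class of $\Ric(\omega)+\omega$ is $e^{-t}[\omega_0-\chi]$. Therefore
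$$\int_X(R+n)\,\omega(t)^n=ne^{-t}\int_X(\omega_0-\chi)\wedge\omega_t^{n-1}\leq Ce^{-t}.$$
Since $\omega(t)^n$ is uniformly equivalent to $\Omega$, these two facts give the integral bound in \eqref{rate}. As $R$ is bounded, they also give
\begin{equation}\label{L2n}
\|R(t)+n\|_{L^{2n}(\Omega)}\leq Ce^{-t/2n}.
\end{equation}

\textbf{Step 2: The upper bound.} Fix $(x,T)$ with $T\geq2$, and let $\rho$ be a truncated squared distance from $x$ in $(X,g(T))$. The flow is smooth at time $T$, so \eqref{jensen} and \eqref{rho} give $\limsup_{\tau\to0}\cN(\tau)\leq C(n)$. Since $\cV=0$ and $\cN(1)\geq-C$, Proposition \ref{key} yields
\begin{equation}\label{total}
\int_0^1\Big(\frac D\tau+\tau\|E\|^2\Big)d\tau\leq C.
\end{equation}
Apply Corollary \ref{criterion} with $\delta=e^{-T/4n}$. By \eqref{L2n},
$$|R(x,T)+n|\leq\frac CT+Ce^{-T/4n}.$$
For $T\leq2$ we use $|R|\leq C$. This proves \eqref{rate} and finishes the proof of Theorem \ref{main}. \qed

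\subsection{Exponential rate of convergence}

For the better rate we test \eqref{bochner} with a truncation of $\xi$ instead of $\eta$. We also need the Poincar\'e inequality of Hein-Naber \cite{HN14}, valid on any compact Ricci flow. In our notation it gives, for Lipschitz $\phi$,
$$\|\phi\|^2\leq\Big(\int_X\phi\,d\nu\Big)^2+C\tau\|\nabla\phi\|^2.$$

\noindent{\bf Proof of Theorem \ref{exp}}: Fix $(x,T)$ with $T\geq2$. At a time when $D>0$, put $\beta=(1+|\xi|^2/D)^{-1/2}\xi$. Then $|\beta|\leq\sqrt D$ and $|\nabla\beta|\leq|\nabla\xi|$. The Cauchy-Schwarz inequality, the identity $g=2\tau(S-E)$ and \eqref{bochner} give
$$\Big(\int_X|\xi|\,d\nu\Big)^2\leq\sqrt2\int_X\langle\xi,\beta\rangle\,d\nu\leq2\sqrt2\,\tau\big(\|\nabla\xi\|^2+\|E\|D\big).$$
By the Poincar\'e inequality for $|\xi|$ and Young's inequality,
$$D\leq C\tau\|\nabla\xi\|^2+C\tau^2\|E\|^2D.$$
This holds trivially when $D=0$. By \eqref{energy}, there is a uniform $\gamma\in(0,\frac12)$ with
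$$D'\geq\Big(\frac\gamma\tau-C\tau\|E\|^2\Big)D-C\tau^{-1/2}.$$
Let $A$ be the primitive of the coefficient $C\tau\|E\|^2$ with $A(0)=0$. It is bounded by \eqref{total}, so $(\tau^{-\gamma}e^AD)'\geq-C\tau^{-\gamma-1/2}$. Integrating over $[\tau,1]$ gives $D(\tau)\leq C\tau^\gamma$. Finally take $\tau=e^{-T/4n}$ in \eqref{scalar} and use \eqref{L2n}. We obtain $|R(x,T)+n|\leq Ce^{-\gamma T/4n}$. \qed

\end{document}
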